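\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~\ref{thm:main}}
\newtheorem*{theoremB}{Theorem~\ref{thm:coherent}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bdry}{\partial}
\newcommand{\calT}{\mathcal T}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\defn}[1]{\textbf{#1}}
\renewcommand{\hat}[1]{\widehat{#1}}
\begin{document}

\title{Dehn filling, normal surfaces, and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Taylor showed that, with two kinds of exceptional manifold, all but finitely many Dehn fillings on a given boundary torus of an irreducible $3$--manifold with toroidal boundary lower the Thurston norm by exactly the winding number of the core. We give a short, elementary proof of this theorem. Sutured manifold theory is replaced by a signed count of the arcs in which two normal surfaces meet, a refinement of Hatcher's argument on boundary slopes. The count also recovers the finiteness theorem of Sela, which the original proof takes as an input.
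\end{abstract}

\maketitle

\section{Introduction}

How often must a norm-minimizing surface in a Dehn filling cross the core of the filling in both directions?

Let $N$ be a compact, connected, oriented $3$--manifold bounded by tori, and single out one of these tori, $T$. For a slope $b$ in $T$, write $N_T(b)$ for the Dehn filling and $K_b$ for its core. Intersecting surfaces with $N$ defines a map
\[ \rho_b \colon H_2(N_T(b),\bdry N_T(b)) \to H_2(N,\bdry N). \]
The \defn{winding number} of a class $\hat z$ in the domain is $\wind_{K_b}(\hat z)=|[K_b]\cdot \hat z|$. Restricting to $N$ punctures a representative of $\hat z$ at least this many times, so one expects the Thurston norms of $\hat z$ and $z=\rho_b(\hat z)$ to be related by
\[ x(z) = x(\hat z) + \wind_{K_b}(\hat z). \tag{$*$} \]
As in \cite{BT}, the slope $b$ is \defn{norm-reducing} if Equation ($*$) fails for some class $\hat z$.

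Gabai \cite[Corollary 2.4]{G2} and Sela \cite[Theorem 3]{Sela} treated classes carried by surfaces that miss $T$. Gabai proved that the norm of one such class drops for at most one slope, and Sela that a finite set of slopes accounts for all such classes at once. Baker and Taylor \cite[Theorem 4.6]{BT} removed the restriction on the classes. It is their theorem that we reprove.

\begin{theoremA}[Baker--Taylor]
Let $N$ be a compact, connected, orientable, irreducible $3$--manifold bounded by tori. If $N$ is neither $T^2\times I$ nor a cable space, then each component of $\bdry N$ contains only finitely many norm-reducing slopes.
\end{theoremA}

The proof in \cite{BT} has three substantial inputs. The first is a theorem of Taylor \cite[Theorem 3.14]{T}, which rests on Scharlemann's version \cite{S1} of Gabai's sutured manifold theory. The second is the bounds on reducible and $\bdry$--reducible fillings from \cite{GL,CGLS}, and the third is Sela's theorem. Later results in the same direction for link exteriors, such as those of Miller \cite{Miller} and Cigna \cite{Cigna}, also use sutured manifolds.

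We use none of these. Beyond the basic properties of the Thurston norm, we need only a triangulation, the Loop Theorem, and elementary facts about Seifert fibered spaces. The main step answers the opening question, and it does not require irreducibility.

\begin{theoremB}
For all but finitely many slopes $b$ in $T$, every integral class $\hat z\in H_2(N_T(b),\bdry N_T(b))$ has a norm-minimizing representative that meets $K_b$ in exactly $\wind_{K_b}(\hat z)$ points.
\end{theoremB}

This gives the inequality $\leq$ in ($*$), and for winding number zero it gives the finiteness in Sela's theorem. The opposite inequality can fail only because of spheres and discs in the filling. A short separate argument disposes of these, and it is there that the two exceptions arise.

The method comes from Hatcher's theorem \cite{Hatcher} that an irreducible manifold bounded by one torus has finitely many boundary slopes. Hatcher counts the ends of the arcs in which two surfaces carried by the same branched surface meet. Jaco and Sedgwick \cite{JS} recast the argument for normal surfaces, sorting these by their quadrilateral types, and we follow them in this. Normal surfaces were applied to the Thurston norm by Tollefson and Wang \cite{TW}, and with transverse orientations by Cooper and Tillmann \cite{CT}.

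When there are several boundary tori, Hatcher's count no longer gives finiteness, since the contribution of $T$ can cancel against those of the other tori. What we add is to count only the arcs along which the transverse orientations of the two surfaces \emph{disagree}. For suitably chosen surfaces these arcs miss the other tori, and nothing is left to cancel.

The argument is qualitative. Its bound on the number of slopes in Theorem~\ref{thm:coherent} is exponential in the size of a triangulation, and it does not recover the numerical bounds of \cite{G2}, \cite{Sela} or \cite{BT}.

\section{Preliminaries}

\subsection{Notation and conventions}
We keep $N$ and $T$ as in the introduction, and assume that $N$ is irreducible only where we say so. A \defn{cable space} is an orientable Seifert fibered space over the annulus with exactly one exceptional fiber. Once a slope has been oriented, we identify it with its primitive homology class.

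Surfaces are compact, oriented and properly embedded, and they may be disconnected or empty. A possibly empty family of disjoint oriented curves in a torus is \defn{coherent} if its members are essential and homologous to one another. We put $\bdry_T S=\bdry S\cap T$, and also write $\bdry_T\colon H_2(N,\bdry N)\to H_1(T)$ for the induced map. Thus
\[ \bdry_T\,\rho_b(\hat z)=\pm\wind_{K_b}(\hat z)\, b. \]
If every curve of $\bdry_T S$ has slope $b$, then $\hat S\subset N_T(b)$ denotes the union of $S$ with meridian discs of the filling, so that $\rho_b[\hat S]=[S]$. The map $\rho_b$ is Poincar\'e dual to the restriction $H^1(N_T(b))\to H^1(N)$ and is therefore injective. Hence $[S]$ determines $[\hat S]$.

If $S$ and $S'$ are transverse surfaces in $N$, then $S\cap S'$ is an oriented $1$--manifold. This gives the familiar \defn{parity rule}: the two ends of an arc of $S\cap S'$ have opposite signs as intersection points of $\bdry S$ with $\bdry S'$ in $\bdry N$. In particular $\bdry S\cdot\bdry S'=0$.

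\subsection{Thurston norm}
Let $\chi_-(S)$ be the sum of $\max\{0,-\chi(P)\}$ over the components $P$ of $S$. For a compact oriented $3$--manifold $W$ and an integral class $y\in H_2(W,\bdry W)$, the number $x(y)$ is the least value of $\chi_-$ on a representative of $y$. A representative attaining it is \defn{norm-minimizing}.

\begin{theorem}[{Thurston \cite[Theorem 1]{Thurston}}]\label{thm:thurston}
The function $x$ extends to a seminorm on $H_2(W,\bdry W;\R)$. Its null space is spanned by classes of connected surfaces with $\chi\geq 0$.
\end{theorem}

None of the following operations increases $\chi_-$: deleting a component, capping a boundary circle with a disc, joining two boundary circles by an annulus, and cutting along a circle and capping both sides with discs. Working one component at a time, we also have
\[ \chi_-(S)\leq \chi_-(\hat S)+|\bdry_T S|, \tag{$\dagger$} \]
with equality if no sphere or disc component of $\hat S$ meets $K_b$.

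\begin{lemma}\label{lem:boundary}
If $\bdry W$ consists of tori, then every integral class in $H_2(W,\bdry W)$ has a norm-minimizing representative whose boundary is coherent in each torus.
\end{lemma}

\begin{proof}
Take any norm-minimizing representative. Cap off its inessential boundary curves, innermost first. Then, as long as two adjacent boundary curves are oppositely oriented, join them by the annulus between them. After each step, push the added piece into the interior of $W$. The class does not change and $\chi_-$ does not increase.
\end{proof}

\subsection{Normal surfaces}
Identify each component of $\bdry N$ piecewise linearly with the flat torus $\R^2/\Z^2$. Fix a simplicial triangulation $\calT$ of $N$, subdivided so that its edges in $\bdry N$ are straight segments. It is the same for all slopes.

A surface $S$ transverse to $\calT$ is \defn{normal} if it meets each tetrahedron in discs, each of which meets at least one edge and meets no edge twice. Such a disc splits the four vertices into two non-empty sets and crosses exactly the edges running from one set to the other. When both sets have two elements the disc is a \defn{quadrilateral}, and the splitting is its \defn{type}. There are three types. Disjoint quadrilaterals in a tetrahedron have the same type, because two disjoint discs cut it into only three pieces.

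Call $S$ \defn{$b$--straight} if it is transverse to $\calT$ and
\begin{itemize}
\item every curve of $\bdry S$ is a closed geodesic,
\item every curve of $\bdry_T S$ has slope $b$, and
\item $\bdry S$ is coherent in every torus other than $T$.
\end{itemize}
At each point where $S$ meets an edge, the transverse orientation of $S$ gives the edge a direction, and we say that $S$ \defn{crosses} the edge in that direction. Geodesic boundary is useful for the following reason.
\begin{quotation}
{\em The direction in which a curve of $\bdry S$ crosses a given edge of $\bdry N$ depends only on the homology class of the oriented curve, and is reversed when that class is negated.}
\end{quotation}

The next lemma is Haken's normalization procedure \cite{Haken}. We give the proof because the norm is minimized in $N_T(b)$ while the triangulation is one of $N$.

\begin{lemma}\label{lem:normal}
For every slope $b$, every integral class $\hat z\in H_2(N_T(b),\bdry N_T(b))$ has a norm-minimizing representative $\hat S$ for which $S$ is normal and $b$--straight.
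\end{lemma}

\begin{proof}
Take a representative from Lemma~\ref{lem:boundary}, make it meet the filling solid torus in meridian discs, and straighten the boundary curves of the part in $N$ by an isotopy. This produces a $b$--straight surface $S$ with $\hat S$ a norm-minimizing representative of $\hat z$. Among all such surfaces, choose $S$ to minimize the pair $(|\bdry_T S|,\,|S\cap\calT^{(1)}|)$ lexicographically.

In each tetrahedron, replace the part of $S$ inside it by disjoint discs with the same oriented boundary. This change takes place in a ball, so it preserves the class. Abstractly it amounts to cutting $\hat S$ along circles, capping, and deleting components, so it does not increase $\chi_-(\hat S)$. A disc that meets no edge is bounded by a circle in an interior face, and it forms a null-homologous sphere with the disc on the other side of that face. Delete these spheres. The minimized pair has not changed.

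It remains to show that no disc meets an edge $e$ of its tetrahedron $\tau$ twice. Suppose one does. The discs cut $\tau$ into balls whose adjacency graph is a tree. Traveling along $e$ gives a path in this tree that repeats an edge, so the path backtracks somewhere. Thus a subarc $\beta\subset e$, with interior disjoint from $S$, has both ends on the same side of a single disc. Join these ends by an arc $\alpha$ in that disc. Then $\alpha\cup\beta$ lies in the boundary of one of the balls, so it bounds a disc $E\subset\tau$ with interior disjoint from $S\cup\bdry\tau$.

If $e\not\subset\bdry N$, an isotopy of $S$ across $E$ fixes $\bdry S$ and lowers $|S\cap\calT^{(1)}|$ by two, contrary to the choice of $S$.

If $e\subset\bdry N$, then $S$ crosses $e$ in opposite directions at the two ends of $\beta$, so these ends lie on oppositely oriented curves of $\bdry S$. Hence $e\subset T$, and $\beta$ spans the annulus between two adjacent curves of $\bdry_T S$. A $\bdry$--compression along $E$ merges the two curves into an inessential one, which we cap off with a disc pushed into $N$. The new surface is $b$--straight and homologous to $S$. The effect on $\hat S$ is to remove a disc, made of two meridian discs and a band along $\alpha$, and to put another disc in its place. So $\chi_-(\hat S)$ is unchanged while $|\bdry_T S|$ drops by two, again a contradiction.
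\end{proof}

\section{A signed form of Hatcher's theorem}

Let $t$ be the number of tetrahedra of $\calT$ and $s$ the number of its edges in $\bdry N$.

\begin{theorem}\label{thm:key}
There are at most $3^t2^s$ slopes $b$ in $T$ for which some normal $b$--straight surface $S$ has $\bdry_T S$ not coherent.
\end{theorem}

\begin{proof}
For each such slope, choose a surface $S$ and an orientation of $b$. Then make the following record.
\begin{enumerate}
\item For each tetrahedron, record the type of the quadrilaterals of $S$ in it.
\item For each edge in $\bdry N-T$, record the direction in which $\bdry S$ crosses it.
\item For each edge in $T$, record the direction in which the curves of $\bdry_T S$ homologous to $+b$ cross it. The curves homologous to $-b$ then cross it the other way.
\end{enumerate}
The directions are well defined because $S$ is $b$--straight. Where there is no quadrilateral or no crossing, make an arbitrary entry. There are $3^t2^s$ possible records, so it suffices to show that different slopes have different records.

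Suppose instead that $S$ and $S'$, with slopes $b\neq b'$, have the same record. After a small isotopy preserving each simplex, $S$ and $S'$ are transverse, and $S\cap S'$ misses the edges and is transverse to the faces.

Say that normal discs $D\subset S$ and $D'\subset S'$ in one tetrahedron \defn{disagree} if they cross some edge in opposite directions. In that case they cross \emph{every} edge that they both meet in opposite directions. Indeed, let $V_-$ and $V_+$ be the sets of vertices on the negative and positive sides of $D$, and define $V'_\pm$ likewise for $D'$. An edge crossed in opposite directions joins $V_-\cap V'_+$ to $V_+\cap V'_-$. An edge crossed in the same direction joins $V_-\cap V'_-$ to $V_+\cap V'_+$. If both occurred, each of these four sets would consist of one vertex. Then $D$ and $D'$ would be quadrilaterals of different types, contrary to (1).

Now let $q$ be a point of $S\cap S'$ in a face $\sigma$. The arcs of $S\cap\sigma$ and $S'\cap\sigma$ through $q$ each meet two of the three edges of $\sigma$, so some edge meets both arcs. By the last paragraph, the directions in which the two arcs cross that edge decide whether the discs through $q$ disagree, in any tetrahedron containing $\sigma$. Consequently, along a component of $S\cap S'$ the discs disagree either everywhere or nowhere. Let $\Gamma$ be the union of the components along which they disagree. By the parity rule, the signs of the points of $\bdry\Gamma$ add up to zero.

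We compute this sum directly. Let $q$ be a point where curves $c\subset\bdry S$ and $c'\subset\bdry S'$ meet, and apply the same test in the boundary face containing $q$. If $q\notin T$, then (2) shows that $q\notin\Gamma$. If $q\in T$, write $[c]=\epsilon b$ and $[c']=\epsilon' b'$ with $\epsilon,\epsilon'\in\{\pm1\}$. Then (3) shows that $q\in\Gamma$ exactly when $\epsilon\epsilon'=-1$. Each pair $(c,c')$ of this kind contributes $c\cdot c'=-\,b\cdot b'$ to the sum.

Let $p$ and $m$ be the numbers of curves of $\bdry_T S$ homologous to $+b$ and to $-b$, and define $p'$ and $m'$ likewise for $S'$. We have shown that
\[ (pm'+mp')\,(b\cdot b')=0. \]
But $b\cdot b'\neq0$, and $p,m,p',m'$ are all positive because neither $\bdry_T S$ nor $\bdry_T S'$ is coherent. This is a contradiction.
\end{proof}

\section{The Thurston norm under Dehn filling}

\subsection{The upper bound}

\begin{theorem}\label{thm:coherent}
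For all but finitely many slopes $b$ in $T$, every integral class $\hat z\in H_2(N_T(b),\bdry N_T(b))$ has a norm-minimizing representative that meets $K_b$ in exactly $\wind_{K_b}(\hat z)$ points. For these slopes,
\[ x(\rho_b(\hat z))\leq x(\hat z)+\wind_{K_b}(\hat z). \]
\end{theorem}

\begin{proof}
Exclude the slopes of Theorem~\ref{thm:key}, and take $\hat S$ from Lemma~\ref{lem:normal}. Then $\bdry_T S$ is coherent, so $|\hat S\cap K_b|=|\bdry_T S|=\wind_{K_b}(\hat z)$. By Inequality ($\dagger$),
\[ x(\rho_b(\hat z))\leq\chi_-(S)\leq \chi_-(\hat S)+|\bdry_T S| = x(\hat z)+\wind_{K_b}(\hat z). \qedhere \]
\end{proof}

\subsection{The lower bound}
Call a slope $b$ \defn{planar} if there is a connected surface $P\subset N$ such that $\bdry_T P$ is non-empty, coherent and of slope $b$, and $\hat P$ is a sphere or a disc. The following lemma could be deduced from \cite{GL,CGLS}, but coherence allows a direct proof. Its second half is the standard analysis of an annulus joining two boundary tori; compare \cite[Section 2.4]{CGLS}.

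\begin{lemma}\label{lem:planar}
If $N$ is irreducible and is neither $T^2\times I$ nor a cable space, then only finitely many slopes in $T$ are planar.
\end{lemma}

\begin{proof}
Let $b$ be planar, with $P$ as in the definition, and put $k=|\bdry_T P|\geq1$. Then $\bdry_T[P]=\pm kb$ and $x([P])\leq\chi_-(P)<k$.

Suppose first that $\bdry_T$ vanishes on the null space of $x$. Fix a norm $\|\cdot\|$ on $H_1(T;\R)$. Since $x$ is a norm on the finite-dimensional quotient by its null space, there is a constant $C>0$ with $\|\bdry_T y\|\leq C\,x(y)$ for all $y\in H_2(N,\bdry N;\R)$. Taking $y=[P]$ gives $\|b\|<C$, which leaves finitely many slopes.

Otherwise, Theorem~\ref{thm:thurston} provides a disc or annulus $A$, independent of $b$, such that $\bdry_T[A]$ is a non-zero multiple of a slope $f$. We show that $b=f$. Assume not. Then $T$ makes a non-zero contribution to $\bdry A\cdot\bdry P=0$, and so some other boundary torus $T'$ does too. Hence $A$ is an annulus joining essential curves in $T$ and $T'$, and $\hat P$ is a disc whose boundary is essential in $T'$.

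A regular neighborhood $W$ of $T\cup A\cup T'$ is the product of a pair of pants and a circle, with fiber $f$. Let $T''$ be its third boundary torus and let $V$ be the closure of $N-W$. Since $b\neq f$, the filling $W_T(b)$ is Seifert fibered over an annulus, so $T'$ and $T''$ are $\pi_1$--injective in it. If $T''$ were also $\pi_1$--injective in $V$, then $T'$ would be $\pi_1$--injective in $N_T(b)=W_T(b)\cup_{T''}V$, which the disc $\hat P$ rules out. By the Loop Theorem, $T''$ compresses in $V$. The resulting sphere bounds a ball in $N$, necessarily on the side away from $T$, so $V$ is a solid torus.

The fiber $f$ has intersection number $\pm k\,(f\cdot b)\neq0$ with $P$. It is therefore non-zero in $H_1(N)$, and is not a meridian of $V$. So the fibration of $W$ extends over $V$, and $N$ is Seifert fibered over an annulus with at most one exceptional fiber. This makes $N$ either $T^2\times I$ or a cable space, contrary to hypothesis.
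\end{proof}

We can now finish. The lower bound is obtained by capping off a surface, as in \cite[Lemma 1.1]{BT}.

\begin{theorem}[Baker--Taylor]\label{thm:main}
Let $N$ be a compact, connected, orientable, irreducible $3$--manifold bounded by tori. If $N$ is neither $T^2\times I$ nor a cable space, then each component of $\bdry N$ contains only finitely many norm-reducing slopes.
\end{theorem}

\begin{proof}
Fix a component $T$. Let $b$ be a slope in $T$ that is not planar and is not an exception to Theorem~\ref{thm:coherent}. By Lemma~\ref{lem:planar}, this excludes finitely many slopes. Both sides of Equation ($*$) are continuous and positively homogeneous in $\hat z$, so it is enough to verify ($*$) when $\hat z$ is integral.

Let $S$ be a norm-minimizing representative of $z=\rho_b(\hat z)$ given by Lemma~\ref{lem:boundary}. Since $\bdry_T S$ is coherent, it consists of $\wind_{K_b}(\hat z)$ curves of slope $b$. Since $\rho_b$ is injective, $[\hat S]=\hat z$. As $b$ is not planar, no sphere or disc component of $\hat S$ meets $K_b$. Thus ($\dagger$) is an equality, and
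\[ x(z)=\chi_-(S)=\chi_-(\hat S)+\wind_{K_b}(\hat z)\geq x(\hat z)+\wind_{K_b}(\hat z). \]
Theorem~\ref{thm:coherent} gives the reverse inequality, so $b$ is not norm-reducing.
\end{proof}

\end{document}
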